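\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\VW{\mathsf{VW}}
\newcommand\sR{\mathsf R}
\newcommand\sZ{\mathsf Z}
\newcommand\hchi{\widehat\chi}
\newcommand\To{\longrightarrow}
\newcommand\vir{\mathrm{vir}}
\newcommand\RHom{R\mathcal{H}om}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\rk{rank}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mainthm}{Theorem}
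\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\title[Sheaf counting on local $K3$ surfaces by degeneracy loci]
{Refined sheaf counting on local $K3$ surfaces by degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Thomas's formula for the refined Vafa-Witten invariants of a $K3$ surface, in all ranks and for all polarisations. Taking the cone on a Joyce-Song pair makes its Mukai vector primitive. This exhibits the moduli space of pairs as a degeneracy locus in a smooth holomorphic symplectic variety, where it can be evaluated without any wall crossing formula.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(S,\cO_S(1))$ be a polarised $K3$ surface and set $H=c_1(\cO_S(1))$. The refined Vafa-Witten invariants $\VW_v(t)$ of \cite{Th1,Th2} count compactly supported semistable sheaves on $X=S\times\C$ whose push down to $S$ has Mukai vector $v$. Throughout $v$ is algebraic and \emph{positive}, as is the Mukai vector of any nonzero sheaf: either $\rk v>0$, or $\rk v=0<H\cdot c_1(v)$, or $v=(0,0,k)$ with $k>0$. Our sign convention is $v^2:=\chi(v,v)$. We give a new proof of the main result of \cite{Th2}, which was conjectured in \cite[Conjecture 5.43]{Th1}.

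\begin{mainthm}[Thomas]\label{main}
For every $v$ and every polarisation,
$$
\VW_v(t)\ =\ \sum_{d|v}\frac{t^{\,v^2/2d-d}\,\chi_{-t^d}\big(\Hilb^{1-v^2/2d^2}S\big)}{[d]_t^2}\,.
$$
\end{mainthm}

Here $[d]_t=(t^{d/2}-t^{-d/2})/(t^{1/2}-t^{-1/2})$, and $\Hilb^mS$ is empty when $m<0$.

The invariants are defined using Joyce-Song pairs $s\colon\cO(-n)\to E$, and the difficulty is to show that the contribution of the pairs on $S$ does not see the divisibility of $v$. The proof in \cite{Th2} uses deformations and autoequivalences to move to 1-dimensional sheaves, passes from these to stable pairs, and extracts the answer from the Kawai-Yoshioka product formula \cite{KY}. The first two steps each need the $K$-theoretic wall crossing formula of Kuhn-Liu-Thimm \cite{KLT}, along with Toda's analysis of the walls.

We instead calculate directly on the moduli space which defines the invariant. The point is that, however divisible $v$ is, the Mukai vector
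$$
w\ =\ v-v(\cO_S(-n))
$$
of the \emph{cone} on $s$ is \emph{primitive} for suitable $n$. As a result,
\begin{itemize}
\item the cones are points of a \emph{smooth} projective moduli space $M$, in which the space of pairs is the degeneracy locus of a tautological complex,
\item by Markman's work on monodromy \cite{Ma,Ob1}, tautological integrals on $M$ depend only on Mukai pairings, so we may replace $M$ by a Hilbert scheme of points, and
\item there we can arrange for the degeneracy locus to be a projective bundle over a deformation of $\Hilb^{1-v^2/2}S$.
\end{itemize}
Beyond standard facts about virtual cycles and stability conditions on $K3$ surfaces, Markman's theorem is our one substantial input. It concerns only smooth moduli spaces of stable sheaves with primitive Mukai vector. Liu's theorem \cite{Liu} enters only because it is what makes $\VW_v(t)$ well defined.

Several of the ideas are borrowed. The reduction from $X$ to $S$ is due to Pandharipande-Thomas \cite{PT} and Thomas \cite{Th1}; we reprove it for completeness. Viewing the cones on Joyce-Song pairs as stable objects is the method of Feyzbakhsh-Thomas \cite{FT} on threefolds, and has a precursor for primitive classes on $K3$ surfaces in \cite{KY}. The virtual cycle on a degeneracy locus is that of Gholampour-Thomas \cite{GT}. The closest arguments are those of Kool-Thomas \cite{KT} and Oberdieck \cite{Ob2}, which deduce independence of the divisibility of a \emph{curve class} from universality of integrals on Hilbert schemes; see also \cite{OP}. What we add is that the cone makes such an argument available for semistable sheaves of any rank.

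\subsection*{Plan}
We recall the definitions in Section \ref{defs} and reduce to pairs on $S$ in Section \ref{covers}. Section \ref{inst} describes these pairs as a degeneracy locus, whose virtual $\chi_{-t}$ genus is computed in Section \ref{comp}.

\tableofcontents

\section{Vafa-Witten invariants}\label{defs}

We follow \cite[Section 1]{Th2}. Fix $n\gg0$ and set
$$
L\ :=\ \cO(-n),\qquad k\ :=\ \chi(v(n)).
$$
A \emph{Joyce-Song pair}, on $S$ or on $X$, is a compactly supported Gieseker semistable sheaf $E$ with a nonzero map $s\colon L\to E$ which does not factor through any proper subsheaf with the same reduced Hilbert polynomial. Pairs of class $v$ have fine moduli spaces $\cP_S(v)$ and $\cP_X(v)$. We denote universal sheaves by $\cE$ and projections to a moduli space by $\pi$. For families of objects on $S$ we let $\sR(\ ,\ )$ be the $K$-theory class of $\RHom_\pi(\ ,\ )$; on $X$ we write $\sR_X(\ ,\ )$.

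The group $\C^*$ scales the second factor of $X$, acting on its tangent space by the character $t$. The quotient $\cP_X(v)/\C$ by translations has an equivariant symmetric perfect obstruction theory, with obstruction sheaf $\Omega_{\cP_X(v)/\C}\otimes t$ and virtual tangent class
\begin{equation}\label{TX}
T^{\vir}\ =\ \sR_X(L,\cE)+\sR_X(\cE,L)-\sR_X(\cE,\cE)-t+1.
\end{equation}
The pairs invariant $P_v(n,t)$ is the equivariant Euler characteristic of $\cO^{\vir}\otimes K_{\vir}^{1/2}$. By localisation and virtual Riemann-Roch \cite{FG} it is a sum over the (projective) connected components $\Sigma$ of the $\C^*$-fixed locus,
\begin{equation}\label{loc}
P_v(n,t)\ =\ \sum_\Sigma\int_{[\Sigma]^{\vir}}\frac{\widehat A(T^{\vir}_\Sigma)}{\widehat e(N^{\vir})}\,.
\end{equation}
Here $\widehat e$ and $\widehat A$ are the multiplicative classes taking an equivariant Chern root $x$ to $e^{x/2}-e^{-x/2}$ and $x/(e^{x/2}-e^{-x/2})$ respectively. Note that
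\begin{equation}\label{sign}
\widehat e(V^\vee)\ =\ (-1)^{\rk V}\,\widehat e(V).
\end{equation}
The Vafa-Witten invariants are defined by
\begin{equation}\label{VWdef}
P_v(n,t)\ =\ (-1)^{k-1}[k]_t\,\VW_v(t).
\end{equation}
Any $n\gg0$ may be used in this definition \cite{Liu}, so we are free to choose a convenient one.

Given a projective scheme $Y$ with a perfect obstruction theory of virtual dimension vd, we write
$$
\hchi_t(Y)\ :=\ \int_{[Y]^{\vir}}\widehat A(T_Y^{\vir})\ \widehat e(t^{-1}T_Y^{\vir})\ =\ t^{-\mathrm{vd}/2}\chi^{\vir}_{-t}(Y)
$$
for its symmetrised virtual Hirzebruch genus. Thus $\hchi_t(\PP^{k-1})=[k]_t$. By Siebert's formula \cite[Theorem 4.6]{Si} the virtual cycle depends only on the scheme $Y$ and the $K$-theory class of $T^{\vir}_Y$. So we will never have to compare obstruction theories, only their classes.

\section{Vanishing and multiple covers}\label{covers}

A compactly supported sheaf on $X$ is a sheaf $E$ on $S$ with an endomorphism $\phi$. Since $\phi$ preserves the torsion and Harder-Narasimhan filtrations, $(E,\phi)$ is semistable if and only if $E$ is. Translation adds a constant to $\phi$. So the trace of $\phi$ on $H^0(E(n))$ splits $\cP_X(v)$ equivariantly as $(\cP_X(v)/\C)\times\C$, and the $\C^*$-fixed loci of $\cP_X(v)$ and $\cP_X(v)/\C$ are the same.

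Over this fixed locus the universal pair is equivariant. That is, $E=\bigoplus E_i\,t^{-i}$ is graded, $\phi$ maps $E_i$ to $E_{i+1}$, and $s$ maps $L$ to $E_0$. The nonzero $E_i$ are semistable with the same reduced Hilbert polynomial as $E$. The same is therefore true of $\bigoplus_{i\ge0}\phi^i(E_0)$, which by Joyce-Song stability must be all of $E$. So the pair has the form
\begin{equation}\label{chain}
L\xrightarrow{\ s\ }E_0\twoheadrightarrow E_1\twoheadrightarrow\dots\twoheadrightarrow E_{d-1}\ne0.
\end{equation}
Call it \emph{uniform} if all of the surjections are isomorphisms. This is a condition on the Mukai vectors of the $E_i$, so it is open and closed in the fixed locus.

The next two results are those of \cite[Section 5]{Th1}, which builds on \cite{PT}.

\begin{lem}\label{vanish}
If $\Sigma$ parameterises non-uniform pairs then $[\Sigma]^{\vir}=0$.
\end{lem}

\begin{proof}
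Let $\psi\in\End_S(E)$ be the projection onto $E_0$. The first order deformation $(E,\phi+\epsilon\psi,s)$ defines a vector field along $\Sigma$. It has the same weight $t$ as the translation $\phi+\epsilon$, because $\psi$ preserves the grading. Contracting it with the obstruction sheaf $\Omega_{\cP_X(v)/\C}\otimes t$ and taking fixed parts gives a cosection of the obstruction sheaf of $\Sigma$. By \cite[Theorem 1.1]{KL} it is enough to show that this is surjective, i.e. that the vector field is nowhere a multiple of the translation.

Suppose that at some point it is $c$ times the translation. Then
$$
g\phi-\phi g\ =\ \psi-c\quad\text{for some }g\in\End_S(E).
$$
Taking graded pieces we may assume $g$ has degree $-1$, so $g\phi=1-c$ on $E_0$. If $g\phi=1-ic$ on $E_{i-1}$ then $\phi g=1-ic$ on $E_i=\phi(E_{i-1})$. So by induction
$$
g\phi\ =\ 1-(i+1)c\quad\text{on }E_i.
$$
As $\phi$ kills $E_{d-1}\ne0$ we find $c=1/d$. But then $\phi$ is injective on $E_i$ for all $i<d-1$, and the pair is uniform.
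\end{proof}

A uniform chain \eqref{chain} is a Joyce-Song pair on $X$ if and only if $(E_0,s)$ is one on $S$. So for each $d|v$ the uniform pairs of length $d$ form a copy of the scheme $\cP_S(v/d)$, with universal sheaf $\cE\boxtimes\C[z]/(z^d)$.

\begin{prop}\label{mcf}
The fixed obstruction theory on $\cP_S(v/d)$ has virtual tangent class
\begin{equation}\label{TS}
T\ =\ \sR(L,\cE)-\sR(\cE,\cE)+1,
\end{equation}
and
$$
P_v(n,t)\ =\ (-1)^{k-1}\sum_{d|v}\frac{\hchi_{t^d}\big(\cP_S(v/d)\big)}{[d]_t}\,.
$$
\end{prop}

\begin{proof}
Let $\theta=1+t^{-1}+\dots+t^{1-d}$ be the character of $\C[z]/(z^d)$. By its Koszul resolution and Serre duality, the three $\sR_X$ terms in \eqref{TX} are
$$
\theta\,\sR(L,\cE),\qquad-t^d\theta\,\sR(L,\cE)^\vee,\qquad(1-t^d)\theta\,\sR(\cE,\cE),
$$
and $\sR(\cE,\cE)$ is self-dual. Define $T$ by \eqref{TS} and set $U=T-1$. Then
\begin{align*}
T^{\vir}\ &=\ \theta\,(U-t^dU^\vee)-t+1\\
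&=\ T\ -\ t^dT^\vee\ +\ (t^d-t)\ +\ \sum_{i=1}^{d-1}\big(t^{-i}U-t^iU^\vee\big).
\end{align*}
The fixed part is $T$. By \eqref{sign} the other three terms contribute
$$
(-1)^{\rk U+1}\,\widehat e(t^{-d}T),\qquad1/[d]_t,\qquad(-1)^{(d-1)\rk U}
$$
to $1/\widehat e(N^{\vir})$. Since $\rk U\equiv k/d$ mod 2, the signs multiply to $(-1)^{k-1}$. Now apply \eqref{loc} and Lemma \ref{vanish}.
\end{proof}

\section{The instanton locus}\label{inst}

It remains to understand the ``instanton locus" $\cP_S(v)$. Define $m$ by $v^2=2-2m$, and let $w=v-v(L)$. Then
\begin{equation}\label{pairings}
w^2=2-2\ell,\quad\chi(w,L[1])=2-k,\quad\chi(L[1],L[1])=2,\quad\text{where }\ell:=m+k-1.
\end{equation}

\subsection{Degeneracy loci}
Let $K=\{V_0\to V_1\}$ be a complex of vector bundles in degrees $0,1$ on a smooth projective variety $M$, and let $\rho\colon\PP(V_0)\to M$ be the bundle of lines in $V_0$. Following \cite{GT} we define
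$$
\PP(K)\ \subset\ \PP(V_0)
$$
to be the zero scheme of the composition $\cO(-1)\to V_0\to V_1$. A map $B\to\PP(K)$ is a map $f\colon B\to M$ together with a morphism from a line bundle to $f^*K$ which is nonzero at every point. As the zero locus of a section of $V_1(1)$, it has a perfect obstruction theory with
\begin{equation}\label{TK}
T^{\vir}_{\PP(K)}\ =\ T_M+K(1)-1.
\end{equation}
Setting $\xi=c_1(\cO(1))$, the projective bundle formula gives
$$
\rho_*\big(\xi^j\cap[\PP(K)]^{\vir}\big)\ =\ \rho_*\big(\xi^j\,e(V_1(1))\big)\ =\ c_{j+1-\rk K}(-K).
$$
So expanding the integrand of $\hchi_t$ in powers of $\xi$ we find
\begin{equation}\label{push}
\hchi_t(\PP(K))\ =\ \int_M\Phi\big(\ch_i(K),c_j(T_M)\big)
\end{equation}
for a polynomial $\Phi$ over $\Q[t^{\pm1/2}]$ which depends only on $\dim M$ and $\rk K$.

We also allow $K$ to be twisted by a Brauer class. Then $\PP(V_0)$ is a Brauer-Severi scheme and $\cO(1)$ is twisted, but the $V_i(1)$ are ordinary bundles. The $\ch(V_i)$ are now defined up to a common factor $e^\lambda$ with $\lambda\in H^2(M,\Q)$, and for each choice we define $\xi$ by $\ch(V_i(1))=e^\xi\ch(V_i)$. The projective bundle formula uses only that $e(V_0(1))=0$ and that $\xi$ is the hyperplane class on the fibres. Hence, twisted or not, \eqref{push} \emph{holds for every normalisation $e^\lambda\ch(K)$ of the Chern character}.

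\subsection{Stable objects}\label{stab}
Let $\Stab^\dagger(S)$ be Bridgeland's distinguished component of the space of stability conditions \cite{Br}. We write $\sZ_\sigma$ for the central charge of $\sigma$ and $\arg_\sigma$ for its argument. Let $\cA\subset D(S)$ be the tilt of $\operatorname{coh}S$ at $H$-slope $0$. For $a>0$ there is a stability condition $\sigma_a\in\Stab^\dagger(S)$ with heart $\cA$ and slope function
$$
\nu_a\ =\ \frac{\ch_2-a\ch_0}{H\cdot\ch_1}\,.
$$
We use the following well known facts.
\begin{enumerate}
\item[(S1)] $L[1]\in\cA$ is $\sigma_a$-stable for all $a,n>0$.\footnote{Any nonzero quotient of $L[1]$ is $F[1]$, where $F\supset L$ is torsion free and $F/L\in\cA$. So each slope Harder-Narasimhan factor $F_i$ of $F$ has slope $-xH^2$ for some $x\in[0,n]$. The Bogomolov and Hodge index inequalities give $\nu_a(F_i[1])\ge\frac a{xH^2}-\frac x2\ge\nu_a(L[1])$, where the second inequality is strict unless $x=n$. If $x=n$ for every $i$ then $F/L$ is 0-dimensional, so $F=L$.}
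\item[(S2)] If $H\cdot c_1(v)>0$ there is an $a_0>0$ such that, for all $a\ge a_0$, the $\sigma_a$-semistable objects of $\cA$ of class $v$ are exactly the Gieseker semistable sheaves of class $v$ \cite[Section 14]{Br}, \cite[Section 6]{To}.
\item[(S3)] Let $\cB$ be the abelian category of $\sigma_a$-semistable objects of a given phase. Only finitely many classes occur among its objects of bounded mass. If $w$ has this phase and $\sigma$ is close enough to $\sigma_a$, then the $\sigma$-stable objects of class $w$ are (up to even shifts) the $Q\in\cB$ of class $w$ with $\arg_\sigma Q'<\arg_\sigma Q$ for all $0\ne Q'\subsetneq Q$ in $\cB$. This is the local form of the wall and chamber structure \cite[Section 9]{Br}.
\item[(S4)] If $w$ is primitive, $w^2=2-2\ell\le2$ and $\sigma\in\Stab^\dagger(S)$ is generic, then the $\sigma$-stable objects of class $w$ have a smooth projective moduli space $M_\sigma(w)$ of dimension $2\ell$, with a possibly twisted universal object \cite{BM}.
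\end{enumerate}

\subsection{Cones on pairs}
The next result is a $K3$ version of the description of the Joyce-Song wall in \cite{FT}. It is much easier, because we do not need to know which other objects are destabilised there.

\begin{prop}\label{cones}
Suppose that $n\gg0$ and $w$ is primitive. If $v=(0,0,k)$ let $M=\Hilb^kS$, parameterising the objects $I_Z\otimes L[1]$. Otherwise let $M=M_\sigma(w)$ for a suitable generic $\sigma$. Let $\cQ$ be the universal object. Then
$$
K\ :=\ \RHom_\pi(\cQ,L[1])
$$
has amplitude $[0,1]$, and there is an isomorphism $\cP_S(v)\cong\PP(K)$ matching the virtual tangent classes. In particular $\hchi_t(\cP_S(v))=\hchi_t(\PP(K))$.
\end{prop}

\begin{proof}
Consider exact triangles
\begin{equation}\label{tri}
L\xrightarrow{\ s\ }E\To Q\xrightarrow{\ f\ }L[1]
\end{equation}
with $v(E)=v$. We will show that
\begin{enumerate}
\item[(a)] if $(E,s)$ is a Joyce-Song pair then $Q\in M$ and $f\ne0$,
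\item[(b)] if $Q\in M$ and $f\ne0$ then $(E,s)$ is a Joyce-Song pair, and
\item[(c)] if $Q\in M$ then $\Ext^i(Q,L[1])=0$ for $i\ne0,1$.
\end{enumerate}
These give the result. Indeed (c) shows $K$ is a 2-term complex of (twisted) bundles. A $B$-point of $\PP(K)$ is then a family of objects of $M$ with a map to $L[1]$ which is nonzero on every fibre; over $\PP(K)$ the universal such map is $\cQ(-1)\to L[1]$. By (a) and (b), completing the triangle \eqref{tri} over $S\times B$ gives mutually inverse maps between these families and flat families of Joyce-Song pairs. So $\PP(K)\cong\cP_S(v)$ as schemes, with $\cQ(-1)=\cE-L$ in $K$-theory. Since $T_M=2-\sR(\cQ,\cQ)$, the class \eqref{TK} is
$$
1-\sR(\cE-L,\cE-L)-\sR(\cE-L,L)\ =\ 1-\sR(\cE-L,\cE),
$$
which is \eqref{TS}.

When $v=(0,0,k)$ a Joyce-Song pair is just a surjection $L\to E$, so (a--c) follow from $\Hom(I_Z,\cO_S)=\C$ and $\Ext^2(I_Z,\cO_S)=H^0(I_Z)^*=0$.

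In all other cases we may tensor everything by a fixed power of $\cO_S(1)$ to assume $H\cdot c_1(v)>0$. Now $\nu_a(L[1])=\frac a{nH^2}-\frac n2$ is increasing in $a$, while $\nu_a(v)$ is non-increasing and independent of $n$. So they agree at a unique $a_n$, which is larger than $a_0$ when $n\gg0$. Let $\cB\subset\cA$ be the category of $\sigma_{a_n}$-semistable objects of this common slope. By (S1), $L[1]$ is a simple object of $\cB$. By (S2) the objects $E\in\cB$ of class $v$ are the Gieseker semistable sheaves.

We claim that \emph{the nonzero subobjects $F$ of such an $E$ in $\cB$ are its subsheaves with the same reduced Hilbert polynomial}. Such a subsheaf and its quotient lie in $\cA$ and have the same slope as $E$, so lie in $\cB$. Conversely, for a subobject we have $\nu_a(F)\le\nu_a(E)$ for all $a\ge a_0$, with equality at $a_n>a_0$. Both sides are affine in $a$, so they are identically equal. Hence $F$ and $E/F$ are $\sigma_a$-semistable of slope $\nu_a(v)$ for all $a\ge a_0$. This slope is bounded above, whereas a nonzero subobject $h^{-1}(\ \cdot\ )[1]$ would have $\nu_a\to+\infty$. So both are sheaves, and $\nu_a(F)\equiv\nu_a(E)$ is the equality of reduced Hilbert polynomials.

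For $\sigma=\sigma_a$ with $a$ slightly larger than $a_n$ we therefore have
\begin{equation}\label{order}
\arg_\sigma F\ <\ \arg_\sigma w\ <\ \arg_\sigma L[1]
\end{equation}
whenever $F$ is a nonzero subobject or quotient in $\cB$ of an object of class $v$. These are finitely many open conditions, so we can fix a \emph{generic} $\sigma$ which satisfies them and is close enough to $\sigma_{a_n}$ for (S3) to apply.

(a) The triangle is an exact sequence $0\to E\to Q\to L[1]\to0$ in $\cB$ with extension class $s$. Let $0\ne Q'\subsetneq Q$ in $\cB$. If $Q'$ surjected onto $L[1]$ then $s$ would factor through $Q'\cap E\subsetneq E$, contradicting Joyce-Song stability. So $Q'\subset E$, and $\arg_\sigma Q'<\arg_\sigma Q$ by \eqref{order}.

(b) As $L[1]$ is simple, $f$ is onto in $\cB$. Its kernel $E\in\cB$ has class $v$, so is a semistable sheaf. If $s$ factored through a subobject $F\subsetneq E$, possibly zero, then $E/F$ would be a quotient of $Q$. By \eqref{order} it would destabilise $Q$.

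(c) Both objects lie in $\cA$, so by Serre duality we need only check that $\Hom(L[1],Q)=0$. A nonzero map would be injective in $\cB$ and, by \eqref{order}, would destabilise $Q$.
\end{proof}

\section{Computation on a Hilbert scheme}\label{comp}

\subsection{Universality}
We use the following consequence of Markman's results \cite[Theorem 1.2]{Ma}, in the form given in \cite[Theorem 2.9 and Remark 2.1]{Ob1}.

\begin{thm}[Markman, Oberdieck]\label{univ}
Let $M$ be a moduli space of Gieseker stable sheaves on a $K3$ surface, with primitive Mukai vector $w$, generic polarisation and $\dim M>2$. The Chern character of its (twisted) universal sheaf $\cQ$ has a normalisation $e^\lambda\ch(\cQ)$, $\lambda\in H^2(M,\Q)$, with the following property. For any complex $G$ on the surface and any polynomial $\Phi$, the integral
$$
\int_M\Phi\big(\ch_i(\RHom_\pi(G,\cQ)),\,c_j(T_M)\big)
$$
depends only on $\Phi$ and the three integers $w^2,\ \chi(w,G),\ \chi(G,G)$.
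\end{thm}

Using $\RHom_\pi(\cQ,G)$ instead gives the same number. Indeed by Serre duality this multiplies $\ch_i$ by $(-1)^i$, while $\dim M$ is even and the odd Chern classes of $T_M$ vanish rationally.

As noted in \cite[Remark 2.2]{Ob1}, \emph{Theorem \ref{univ} also holds, with the same values, for the spaces $M_\sigma(w)$ of} (S4). No proof is given there, so we supply one in Section \ref{untwist}.

\subsection{The instanton contribution}

\begin{prop}\label{value}
Suppose that $n\gg0$, and that either $w$ is primitive or $v$ has rank $1$. Then
$$
\hchi_t\big(\cP_S(v)\big)\ =\ [k]_t\ \hchi_t(\Hilb^mS).
$$
\end{prop}

\begin{proof}
If $v$ has rank 1 or is $(0,0,1)$ then $\cP_S(v)$ is a $\PP^{k-1}$-bundle over $\Hilb^mS$, and \eqref{TS} is the class of its tangent bundle. In the remaining cases $k\ge m$ and $\ell=m+k-1\ge2$, because either $k\gg0$ or $v=(0,0,k)$ with $k\ge2,\ m=1$.

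Choose another projective $K3$ surface $S'$ and $\beta\in\Pic(S')$ with $\beta\cdot\beta=2m-2$, such that
\begin{itemize}
\item if $m\ge0$ then $|\beta|\cong\PP^m$ consists of integral curves, and
\item if $m<0$ then neither $\beta$ nor $-\beta$ is effective.\footnote{For $m=0,\ m=1,\ m\ge2$ take respectively a smooth rational curve, the fibre of a general elliptic $K3$, and the ample generator of a rank 1 Picard group. For $m<0$ take the second generator of the Picard lattice $\langle2\rangle\oplus\langle2m-2\rangle$, which occurs by \cite[Corollary 14.3.1]{Hu}. The first generator is orthogonal to no $(-2)$-class, so can be taken to be ample, and $\beta$ has degree 0 against it.}
\end{itemize}
On $M'=\Hilb^\ell S'$, with universal ideal sheaf $\cI$, consider
$$
K'\ :=\ \RHom_\pi\big(\cO_{S'}(-\beta),\cI\big).
$$
It has amplitude $[0,1]$ since $H^2(\cO_{S'}(\beta))=0$, and it has rank $m+1-\ell=2-k$. So the three pairings between $I_Z$ and $\cO_{S'}(-\beta)$ equal the pairings \eqref{pairings} between $w$ and $L[1]$. By Proposition \ref{cones}, formula \eqref{push} and Theorem \ref{univ},
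$$
\hchi_t\big(\cP_S(v)\big)\ =\ \hchi_t(\PP(K))\ =\ \hchi_t(\PP(K')).
$$

If $m<0$ then $\PP(K')$ is empty and we are done. If $m\ge0$ then $K'$ is the restriction map $H^0(\cO_{S'}(\beta))\otimes\cO_{M'}\to\cO_{S'}(\beta)^{[\ell]}$, so
$$
\PP(K')\ =\ \big\{(Z,C)\in\Hilb^\ell S'\times|\beta|\ \colon\ Z\subset C\big\}
$$
is the relative Hilbert scheme of $\ell$ points on the curves of $|\beta|$. These curves are integral and Gorenstein of genus $m$, and $\ell\ge2m-1$. So the Abel map $(Z,C)\mapsto I_{Z/C}$ makes $\PP(K')$ a bundle with fibre $\PP^{\ell-m}=\PP^{k-1}$ over the relative compactified Jacobian $J$ \cite[Section 8]{AK}. As a projective moduli space of stable sheaves on $S'$, the variety $J$ is smooth and deformation equivalent to $\Hilb^mS$ \cite[Chapter 10]{Hu}, \cite[Theorem 8.1]{Yo}. Thus $\PP(K')$ is smooth of dimension $2m+k-1$, which is its virtual dimension, and its genus is $\hchi_t(\PP^{k-1})\,\hchi_t(J)=[k]_t\,\hchi_t(\Hilb^mS)$.
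\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $\cO_S(1)$ by a root only rescales $n$ in \eqref{VWdef}, so we may assume $H$ is primitive. We choose $n$ so that Proposition \ref{value} applies to all of the classes $v/d$ at once.

Write these classes as $jv_0$, where $v_0=(r,c,\ast)$ is primitive. Suppose that $jr\ne1$ and a prime $p$ divides
$$
jv_0-v(L)\ =\ (jr-1,\ jc+nH,\ \ast).
$$
Then $p$ divides $jr-1$, so it does not divide $r$, and it lies in a finite set independent of $n$. It also divides $r(jc+nH)-(jr-1)c=c+nrH$. Since $H$ is primitive this happens for at most one residue class of $n$ mod $p$, independent of $j$. By the Chinese remainder theorem there are arbitrarily large $n$ avoiding all of these classes.

For such an $n$, Propositions \ref{mcf} and \ref{value} give
$$
P_v(n,t)\ =\ (-1)^{k-1}\sum_{d|v}\frac{[k/d]_{t^d}}{[d]_t}\ \hchi_{t^d}\big(\Hilb^{1-v^2/2d^2}S\big).
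$$
Substitute $[k/d]_{t^d}=[k]_t/[d]_t$ and $\hchi_{t^d}(\Hilb^mS)=t^{-dm}\chi_{-t^d}(\Hilb^mS)$, and compare with \eqref{VWdef}.
\end{proof}

\begin{rmk}
In rank 0 no value of $n\gg0$ is excluded, so there the argument also proves that \eqref{VWdef} is independent of $n$.

The first imprimitive case $v=(0,0,2)$ can be checked by hand at $t=1$. Here $\cP_S(v)=\Hilb^2S$, with an obstruction line bundle whose class $\delta$ is half the exceptional divisor. So its virtual Euler characteristic is $-\int(c_2\,\delta^2+\delta^4)=60-12=2\cdot24$, as Proposition \ref{value} predicts.
\end{rmk}

\subsection{From stable objects to stable sheaves}\label{untwist}
Finally we justify applying Theorem \ref{univ} to $M_\sigma(w)$. Fourier-Mukai equivalences preserve both $\RHom_\pi$ and $\chi(\ ,\ )$, so the following is enough.

\begin{lem}
In the setting of {\rm(S4)}, with $\ell\ge2$, there is a $K3$ surface $Y$ and an equivalence $D(S)\cong D(Y)$ taking $M_\sigma(w)$ to a moduli space of Gieseker stable sheaves for a generic polarisation.
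\end{lem}

\begin{proof}
For twisted sheaves on $Y$ this is proved by Bayer-Macr\`i \cite[Lemma 7.3 and the proof of Theorem 1.3(a)]{BM}, following \cite{MYY}. Let $\Lambda$ be the algebraic Mukai lattice, with pairing $\langle\ ,\ \rangle=-\chi$. They show one can take $Y=M_\tau(u)$, for any $\tau$ in the chamber of $\sigma$ and primitive isotropic $u\in\Lambda$ such that
\begin{enumerate}
\item[(i)] $\sZ_\tau(u)\in\R_{>0}\,\sZ_\tau(w)$, and
\item[(ii)] all $\tau$-semistable objects of class $u$ are stable.
\end{enumerate}
The twist is the obstruction to a universal object on $S\times Y$, so it vanishes if $\langle u,\Lambda\rangle=\Z$. This holds for the isotropic classes
$$
u\ =\ \pm\big(p^2,\ pD,\ D\cdot D/2\big),\qquad D\in\Pic(S),\quad p\text{ a prime not dividing }D\cdot D/2.
$$
For $p>H^2$ and any $D$, at least one of $D,\,D\pm H$ is allowed. So as $p\to\infty$ the classes $D/p$ approximate any real divisor, and the directions of the $u$ approximate any real isotropic direction.

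The hyperplane $\sZ_\sigma^{-1}(\R\,\sZ_\sigma(w))\subset\Lambda_\R$ is spanned by the positive vector $w$ and the negative definite subspace $\ker\sZ_\sigma$. So it contains an isotropic ray on which $\sZ_\sigma/\sZ_\sigma(w)>0$ and $\langle\ \cdot\ ,w\rangle\ne0$. Approximating this ray, we find $u$ as above with $|\langle u,w\rangle|>\ell^2$, and $\tau$ close to $\sigma$ satisfying (i). Taking $\tau$ very general with this property, the only classes of $\Lambda$ with central charge in $\R\,\sZ_\tau(w)$ are those of the hyperbolic lattice $\Gamma=\Lambda\cap(\Q u+\Q w)$.

Suppose (ii) fails. A primitive isotropic vector is not a nontrivial sum of classes in the closed positive cone of $\Gamma$, so some stable factor has a class $\gamma\in\Gamma$ with $\langle\gamma,\gamma\rangle=-2$. Then $u,\gamma$ is a basis of $\Gamma$, because the image of any $x$ in $\Gamma/\Z u\cong\Z$ divides $\langle x,x\rangle/2$. Writing $w=iu+j\gamma$, it follows that $j$ divides
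$$
\ell-1\ =\ \langle w,w\rangle/2\ =\ i\langle u,w\rangle-j^2.
$$
Hence $|\langle u,w\rangle|\le\ell-1+j^2<\ell^2$, a contradiction.
\end{proof}

\end{document}
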